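\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HamDFVS}{\textsc{Hamiltonian Cycle By DFVS}}

\title{A One-Gadget Proof That Finding Hamiltonian Cycles\\ Is Hard When DFVS Is Small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacob, W{\l}odarczyk and Zehavi [ESA'23] proved that \textsc{Hamiltonian Cycle} on directed graphs is W[1]-hard when parameterized by the size of a \emph{directed feedback vertex set} (DFVS). We give a shorter proof, by a direct reduction from \textsc{Clique}. The constructed digraph consists of $k$ copies of one gadget and $k$ copies of its reverse, joined according to the adjacency matrix of the input graph. The analysis needs a single structural lemma: a Hamiltonian cycle makes $k$ choices inside the gadget, and to avoid closing up too early, these choices must satisfy a cyclic chain of inequalities. Hence they are all equal.
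\end{abstract}

\section{Introduction}

\paragraph*{Hamiltonian Cycle Parameterized by DFVS.}
The \textsc{Hamiltonian Cycle} problem asks for a cycle through all the vertices of a given graph, which for us is directed. Since long paths are easy to find in acyclic digraphs, one may hope for efficient algorithms on digraphs that are close to being acyclic. Johnson et al.~\cite{JRST} gave a polynomial-time algorithm for every fixed value of directed treewidth. Lampis et al.~\cite{LKM} then showed that the problem is W[2]-hard for this parameter, and so unlikely to be fixed-parameter tractable.

Their result left open the more restrictive setting in which a few vertices meet all the cycles. An instance of \HamDFVS{} is a digraph $D$ together with a set $X\subseteq V(D)$ for which $D-X$ is acyclic. The question is whether $D$ has a Hamiltonian cycle, and the parameter is $|X|$. Jacob, W{\l}odarczyk and Zehavi settled its complexity.

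\begin{theorem}[\cite{JWZ}]\label{thm:main}
\HamDFVS{} is \textup{W[1]}-hard.
\end{theorem}

Our contribution is a simpler proof of Theorem~\ref{thm:main}. The only result it takes from the literature is the W[1]-hardness of \textsc{Clique}. As in~\cite{JWZ}, which contains the only earlier proof known to us, the reduction runs in polynomial time and turns clique size $k$ into a DFVS of size $O(k^2)$. The other main hardness results of~\cite{JWZ}, for Hamiltonian paths and for long cycles and paths above girth, follow from Theorem~\ref{thm:main}. We recall how in Section~\ref{sec:variants}.

\subsection{Techniques}

The reduction in~\cite{JWZ} adapts the one by Slivkins~\cite{Slivkins} for \textsc{Disjoint Paths} on acyclic digraphs. A vertex is selected by skipping a block of a long path, and the skipped block is then covered by separate paths that verify adjacencies. To enforce this behavior, the construction adds $k$ universal vertices, $k(k-1)$ auxiliary cycles and four families of terminals. The shape of a Hamiltonian cycle is then determined in five structural lemmas.

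We let the same paths both select and verify. Our gadget consists of $k$ paths, called lanes, arranged in a ring, and has no other vertices. The last vertex of each lane has edges only back into that lane. A Hamiltonian cycle must take one of them, say to position $r_j$ in lane $j$. This forces it to leave the next lane at position $r_j$. Thus it returns into lane $j$ at position $r_j$ and can get out again only at position $r_{j-1}$, which requires $r_j\le r_{j-1}$. Going around the ring, we see that all the positions coincide. The gadget therefore announces one vertex at $k$ exits, and what remains is to connect these exits to the entrances of reversed gadgets.

Several ingredients come from earlier work. Encoding a vertex by the place where a path changes lanes goes back to~\cite{Slivkins}. From~\cite{JWZ} we keep the propagation of forced edges through vertices of in- or out-degree two, the edges that encode the adjacency matrix, and the complete set of edges that closes a family of paths into a cycle. Having $k$ row choices and $k$ column choices, with equality tested on the diagonal, is the standard reduction to Marx's \textsc{Grid Tiling}; see~\cite[Section~14.4]{book}, and~\cite{KLMS} for row and column selectors in a reduction to \textsc{Disjoint Paths}. Obtaining equalities from inequalities is also a familiar device in that context~\cite{MS}. The new part is the gadget, in which the inequalities come from the absence of subtours.

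\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Graphs and digraphs have no loops or parallel edges, and $x\to y$ denotes the directed edge $(x,y)$. Paths and cycles in digraphs are directed and simple, and their length is their number of edges. The \emph{reverse} of a digraph is obtained by reversing all its edges. A set $X$ is a \emph{DFVS} of $D$ if $D-X$ is acyclic. For parameterized reductions and the class W[1], see~\cite{book}.

\section{Hardness of \HamDFVS}\label{sec:main}

We reduce from the following problem, which is W[1]-hard~\cite{DF}.

\medskip
\noindent\fbox{\begin{minipage}{.96\textwidth}
\textsc{Clique}\\
\textbf{Input:} An undirected graph $G$ with vertex set $[n]$ and an integer $k$.\\
\textbf{Parameter:} $k$\\
\textbf{Question:} Does $G$ have $k$ pairwise adjacent vertices?
\end{minipage}}
\medskip

\noindent Fix an instance $(G,k)$. We may assume that $n\ge k\ge 2$.

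\paragraph*{Construction of $G'$.}
The gadget $F$ (see Figure~\ref{fig:gadget}) has $k$ vertex-disjoint \emph{lanes}, indexed by $j\in[k]$ and counted modulo $k$. Lane $j$ is the path
\[
a_j^0\to b_j^1\to a_j^1\to b_j^2\to a_j^2\to\dots\to b_j^n\to a_j^n .
\]
For all $j\in[k]$ and $v\in[n]$, the gadget also has
\[
\text{the \emph{jump edge} } a_j^{v-1}\to a_{j+1}^v
\qquad\text{and}\qquad
\text{the \emph{return edge} } a_j^n\to b_j^v .
\]
We call the vertices $a_j^0$ \emph{terminals} and the vertices $b_j^v$ \emph{ports}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.8cm,y=1.5cm,>=stealth,every node/.style={inner sep=2pt}]
\foreach \x in {0,1,2,3}{
  \node (a\x) at (2*\x,1) {$a_j^{\x}$};
  \node (c\x) at (2*\x,0) {$a_{j+1}^{\x}$};}
\foreach \x in {1,2,3}{
  \node[draw] (b\x) at (2*\x-1,1) {$b_j^{\x}$};
  \node[draw] (d\x) at (2*\x-1,0) {$b_{j+1}^{\x}$};}
\foreach \x/\y in {0/1,1/2,2/3}{
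  \draw[->,gray] (a\x) -- (b\y); \draw[->,gray] (b\y) -- (a\y);
  \draw[->,gray] (c\x) -- (d\y); \draw[->,gray] (d\y) -- (c\y);
  \draw[->,gray] (a\x) -- (c\y);
  \draw[->,gray] (a3) to[bend right=30] (b\y);
  \draw[->,gray] (c3) to[bend left=30] (d\y);}
\foreach \x/\y in {a0/b1,b1/a1,a1/c2,c2/d3,d3/c3}
  \draw[->,very thick] (\x) -- (\y);
\draw[->,very thick] (c3) to[bend left=30] (d2);
\end{tikzpicture}
\caption{Two consecutive lanes of $F$ for $n=3$. Ports are boxed. The path~\eqref{eq:path} for $v=2$ is drawn in bold.}
\label{fig:gadget}
\end{figure}

The digraph $G'$ consists of disjoint copies $A_1,\dots,A_k$ of $F$ and $B_1,\dots,B_k$ of the reverse of $F$, together with the following edges for all $i,j\in[k]$.
\begin{itemize}
\item A \emph{test edge} goes from the port $b_j^u$ of $A_i$ to the port $b_i^v$ of $B_j$ whenever
\begin{equation}\label{eq:test}
(i=j \text{ and } u=v)\qquad\text{or}\qquad(i\ne j\text{ and } uv\in E(G)).
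\end{equation}
\item A \emph{closing edge} goes from each terminal of $B_j$ to each terminal of $A_i$.
\end{itemize}
Let $X$ consist of both endpoints of every lane in all $2k$ gadgets, so that $|X|=4k^2$.

\begin{lemma}\label{lem:dfvs}
The set $X$ is a DFVS of $G'$.
\end{lemma}
\begin{proof}
Deleting $X$ removes all return edges and all closing edges. Every remaining edge of $F$ advances the position along the lanes, so no cycle survives inside a gadget. Every remaining edge between gadgets goes from some $A_i$ to some $B_j$, and so lies on no cycle.
\end{proof}

\paragraph*{Correctness.}
A \emph{cover} of $F$ is a family of vertex-disjoint paths, each going from a terminal to a port, that together contain all the vertices of $F$. A cover \emph{selects} $v\in[n]$ if the last vertices of its paths are exactly $b_1^v,\dots,b_k^v$.

\begin{lemma}\label{lem:forward}
If $G$ has a clique of size $k$, then $G'$ has a Hamiltonian cycle.
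\end{lemma}
\begin{proof}
For $v\in[n]$, consider the $k$ paths
\begin{equation}\label{eq:path}
a_j^0\to\dots\to a_j^{v-1}\to a_{j+1}^v\to\dots\to a_{j+1}^n\to b_{j+1}^v \qquad (j\in[k]),
\end{equation}
where the dots follow the lanes. The $j$-th path takes the vertices of lane $j$ that precede $b_j^v$, and the $(j-1)$-th takes the rest of this lane. Hence these paths form a cover that selects $v$.

Let $\{v_1,\dots,v_k\}$ be a clique. For each $i$, place a cover selecting $v_i$ in $A_i$ and its reverse in $B_i$. For all $i,j\in[k]$, a test edge joins the path of $A_i$ that ends at $b_j^{v_i}$ to the path of $B_j$ that starts at $b_i^{v_j}$. We obtain $k^2$ paths that partition $V(G')$, each going from a terminal of some $A_i$ to a terminal of some $B_j$. Closing edges join them, in any order, into one cycle.
\end{proof}

The converse rests on the following property of the gadget.

\begin{lemma}\label{lem:select}
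Every cover of $F$ selects some vertex.
\end{lemma}
\begin{proof}
A cover uses exactly one edge entering each non-terminal and exactly one edge leaving each non-port. In particular, for each $j$ it uses exactly one edge leaving $a_j^n$. This is a return edge, say $a_j^n\to b_j^{r_j}$.

For $j\in[k]$ and $v\in[n]$, consider the four edges
\[
a_j^n \xrightarrow{\;e_1\;} b_j^v \xleftarrow{\;e_2\;} a_j^{v-1} \xrightarrow{\;e_3\;} a_{j+1}^v \xleftarrow{\;e_4\;} b_{j+1}^v .
\]
In $F$, the only edges entering $b_j^v$ are $e_1,e_2$, the only edges leaving $a_j^{v-1}$ are $e_2,e_3$, and the only edges entering $a_{j+1}^v$ are $e_3,e_4$. The cover uses exactly one edge of each pair. So it omits both lane edges $e_2,e_4$ if $v=r_j$, and uses both otherwise. It follows that exactly two edges of lane $j$ are omitted: the one entering $b_j^{r_j}$ and the one leaving $b_j^{r_{j-1}}$.

If $r_{j-1}<r_j$, then both omitted edges come before $b_j^{r_j}$, so the cover contains the cycle $b_j^{r_j}\to\dots\to a_j^n\to b_j^{r_j}$. This is impossible for disjoint paths. Therefore
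\[
r_1\ge r_2\ge\dots\ge r_k\ge r_1,
\]
and all the $r_j$ have the same value $r$. The ports whose outgoing edge is omitted are then $b_1^r,\dots,b_k^r$, that is, the cover selects $r$.
\end{proof}

\begin{lemma}\label{lem:backward}
If $G'$ has a Hamiltonian cycle, then $G$ has a clique of size $k$.
\end{lemma}
\begin{proof}
A Hamiltonian cycle $H$ is not contained in $A_i$, can enter $A_i$ only at terminals, and can leave it only at ports. Hence the subpaths of $H$ inside $A_i$ form a cover, which by Lemma~\ref{lem:select} selects a vertex $u_i$. Symmetrically, the reversed subpaths of $H$ inside $B_j$ form a cover, which selects a vertex $v_j$.

Let $i,j\in[k]$. The cycle $H$ leaves $A_i$ at the port $b_j^{u_i}$ along a test edge, which leads to some port $b_i^v$ of $B_j$. Since $H$ enters $B_j$ there, we have $v=v_j$. Thus the pair $(u_i,v_j)$ satisfies~\eqref{eq:test}. For $i=j$ this gives $u_i=v_i$, and for $i\ne j$ it then gives $v_iv_j\in E(G)$. So $\{v_1,\dots,v_k\}$ is a clique of size $k$.
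\end{proof}

The pair $(G',X)$ can be built in polynomial time. It is an instance of \HamDFVS{} with parameter $4k^2$ by Lemma~\ref{lem:dfvs}, and it is equivalent to $(G,k)$ by Lemmas~\ref{lem:forward} and~\ref{lem:backward}. This proves Theorem~\ref{thm:main}.

\section{Hardness of the Path and Girth Variants}\label{sec:variants}

The problem \textsc{Hamiltonian Path By DFVS} is defined in the same way as the cycle version. In \textsc{Longest Cycle (Path) Above Girth}, the input is a digraph whose shortest cycle has length $g$, together with a parameter $\ell$, and we seek a cycle (path) of length at least $g\ell$. The following deductions are those of~\cite{JWZ}, and are included only for completeness.

\begin{corollary}[\cite{JWZ}]
\textsc{Hamiltonian Path By DFVS}, \textsc{Longest Cycle Above Girth} and \textsc{Longest Path Above Girth} are \textup{W[1]}-hard.
\end{corollary}
\begin{proof}
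To \emph{split} a vertex, replace it by a source that takes its outgoing edges and a sink that takes its incoming edges. The result has a Hamiltonian path if and only if the original digraph has a Hamiltonian cycle, and it has no new cycles. Splitting any vertex of $G'$ proves the first claim.

Next, put $N=|V(G')|$ and $m=|X|$, and fix distinct $x,y\in X$. Replace each $z\in X$ by a path, whose first vertex takes the incoming edges of $z$ and whose last vertex takes the outgoing ones. The path has $N+m$ vertices if $z=x$, and $N$ vertices otherwise. Add one edge that closes the path of $y$ into a cycle $C$. The resulting digraph $D$ has $N(m+1)$ vertices. Every cycle of $D$ meets a new path and contains each new path that it meets. Hence $D$ has girth $N$, attained by $C$, and $D$ is Hamiltonian if and only if $G'$ is. Taking $\ell=m+1$ proves the second claim.

Finally, split a vertex of $D$ outside $C$. The girth is still $N$, and the paths of length at least $N(m+1)$ are exactly the Hamiltonian ones. This proves the third claim.
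\end{proof}

\begin{thebibliography}{9}

\bibitem{book}
M.~Cygan, F.~V.~Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DF}
R.~G.~Downey and M.~R.~Fellows.
Fixed-parameter tractability and completeness II: On completeness for W[1].
\emph{Theoretical Computer Science}, 141:109--131, 1995.

\bibitem{JWZ}
A.~Jacob, M.~W{\l}odarczyk, and M.~Zehavi.
Finding long directed cycles is hard even when DFVS is small or girth is large.
In \emph{ESA 2023}, volume 274 of LIPIcs, pages 65:1--65:17, 2023. arXiv:2308.06145.

\bibitem{JRST}
T.~Johnson, N.~Robertson, P.~D.~Seymour, and R.~Thomas.
Directed tree-width.
\emph{Journal of Combinatorial Theory, Series B}, 82(1):138--154, 2001.

\bibitem{KLMS}
K.~Kawarabayashi, N.~Lorenz, M.~Garlet Milani, and J.~Stegemann.
Directed disjoint paths remains W[1]-hard on acyclic digraphs without large grid minors.
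arXiv:2507.09868, 2025.

\bibitem{LKM}
M.~Lampis, G.~Kaouri, and V.~Mitsou.
On the algorithmic effectiveness of digraph decompositions and complexity measures.
\emph{Discrete Optimization}, 8(1):129--138, 2011.

\bibitem{MS}
D.~Marx and A.~Sidiropoulos.
The limited blessing of low dimensionality: when $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems.
In \emph{SoCG 2014}, pages 67--76, 2014.

\bibitem{Slivkins}
A.~Slivkins.
Parameterized tractability of edge-disjoint paths on directed acyclic graphs.
\emph{SIAM Journal on Discrete Mathematics}, 24(1):146--157, 2010.

\end{thebibliography}

\end{document}
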